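\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Sn{{\bf S}_n}
\def\bS{{\bf S}}
\def\eps{\epsilon}
\def\g{\gamma}
\def\s{\sigma}
\def\Ga{\Gamma}
\def\ph{\varphi}
\def\ann{\mathfrak{a}}
\def\F{\mathcal{F}}
\def\Tr{\mathrm{Tr}}
\def\Cob{\mathrm{Cob}}
\def\Proof{\smallskip\noindent{\bf Proof.} }

\begin{document}

\title[Second quantization of $G$--Frobenius algebras]
{Second quantization of $G$--Frobenius algebras over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the symmetric powers of an arbitrary (super) $G$--Frobenius algebra over an arbitrary commutative ring. These are the $G\wr\Sn$--Frobenius algebras which extend its $n$--th tensor power and have the expected twisted sectors. They correspond exactly to certain self--dual modules of rank one attached to a single transposition. For trivial $G$ this removes the hypotheses on grading, irreducibility and characteristic from Kaufmann's classification. Over a field of characteristic different from two, uniqueness up to discrete torsion holds for every $G$ if the untwisted sector is local with the ground field as residue field. It can fail for non--local algebras and in characteristic two. Over an algebraically closed field of characteristic different from two, every commutative Frobenius algebra has exactly one factorizable second quantization.
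\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The stringy quotient of $X^n$ by the symmetric group has a sector for each permutation $\s$, with one copy of $X$ for each of the $l(\s)$ cycles of $\s$. If $X$ is replaced by a commutative Frobenius algebra $A$, this prescribes the modules $A^{\otimes l(\s)}$ but not their multiplication. Lehn and Sorger \cite{LS} wrote down a product. Kaufmann \cite{K1} proved that these modules carry exactly one structure of $\Sn$--Frobenius algebra, up to discrete torsion and a choice of parity. His theorem assumes that $A$ is graded and irreducible and that $n!$ is invertible.

At the opposite extreme, the case of a semisimple untwisted sector over ${\bf C}$ is covered by Turaev's classification \cite{T}, see also \cite[\S7.3]{MS}. For general $A$, existence follows from the cover functor of Barmeier and Schweigert \cite{BS}. If $X$ is itself a quotient by a finite group $G$, then $A$ becomes a $G$--Frobenius algebra $H$ and $\Sn$ becomes $G\wr\Sn$. Matsumura \cite{M} studied this situation for stringy cohomology. We know of no classification beyond Kaufmann's case and the semisimple one.

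Here we give the classification for all $G$, $H$ and $n$, over any commutative ring. We prove in Theorem \ref{main} that {\em a symmetric power of $H$ is the same thing as its sector of degree $(12)$, which can be any equivariant self--dual rank one module over $H_e^{\otimes(n-1)}$ satisfying three explicit conditions.} This has the following consequences.

\begin{itemize}
\item[1)] Let $k$ be a field of characteristic $\neq2$ and let $H_e$ be local with residue field $k$. Then the symmetric power is unique up to discrete torsion (\ref{local}). No grading is needed, $H$ may have odd elements, its twisted sectors need not be cyclic, and the characteristic may divide the order of the group. For $G=1$ this contains Kaufmann's theorem.
\item[2)] Let $G=1$ and let $k$ be algebraically closed. In characteristic $\ne2$ an algebra with $r$ local factors has exactly $2^{\binom{r+1}{2}\binom{n+r-5}{r-1}}$ symmetric powers for each $n\geq4$. In characteristic $2$ every non--reduced algebra has infinitely many, although there is no discrete torsion (\ref{count}).
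\item[3)] If the powers for different $n$ are required to be compatible, they are all determined by the square. For $G=1$ and $k$ algebraically closed of characteristic $\neq2$, no ambiguity at all remains (\ref{factor}).
\item[4)] For even algebras in characteristic $0$, the only assumption needed on the twisted sectors is that the one of degree $(12)$ is cyclic. For $G=1$ and $k$ algebraically closed, this assumption can be dropped if and only if $A$ is semisimple (\ref{sharp}).
\end{itemize}

The reduction to transpositions is an idea of \cite{K1}. Since the sectors are no longer cyclic, we cannot normalize cocycles as is done there. We show instead that the counit of any word in the generators can be computed from one sector. The harder step is to realize every admissible module. For this we extend it to a multiplicative system of rank one modules on fixed loci, in the spirit of Ruan's inner local systems \cite{R}. The system is only constructed on certain subschemes of the fixed loci, and we prove that all structure maps are supported on these.

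In \S1 we recall $G$--Frobenius algebras and their description by cobordisms. Symmetric powers are defined in \S2. Uniqueness is treated in \S3 and existence in \S4. The classification and its consequences are in \S5, which ends with a comparison with earlier constructions. An appendix contains a lemma on products of transpositions.

\section*{Notation}

Throughout, $k$ is a commutative ring, $G$ is a finite group with unit $e$, $n\ge2$ and $\bar n=\{1,\dots,n\}$. Modules are ${\bf Z}/2{\bf Z}$--graded, structure maps are even, and ideals are homogeneous. Tensor products, permutations and commutativity follow the Koszul rule, whose sign is written $\pm$. By $\Tr$ we mean the supertrace. Rank means total rank.

``Locally'' means on a Zariski open cover of $\mathrm{Spec}\,k$. A {\em line} over a commutative $k$--algebra is a module which is locally free on one even generator. Generators of lines are always taken to be even.

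\section{$G$--Frobenius algebras and cobordisms}

\subsection{Definition}
A {\em $G$--Frobenius algebra} is an associative unital $G$--graded algebra $H=\bigoplus_g H_g$, finitely generated and projective over $k$. It carries an action $\ph$ of $G$ by automorphisms with $\ph_g(H_h)=H_{ghg^{-1}}$, and an invariant counit $\eps:H\to k$, supported on $H_e$, such that the metric $\eta(a,b)=\eps(ab)$ is perfect. With $l_c$ denoting left multiplication, the axioms are
\begin{itemize}
\item[(F1)] $ab=\pm\ph_g(b)a$ for $a\in H_g$, $b\in H$;
\item[(F2)] $\ph_g$ is the identity on $H_g$;
\item[(F3)] $\Tr(l_c\ph_h|_{H_g})=\Tr(\ph_g^{-1}l_c|_{H_h})$ for $c\in H_{ghg^{-1}h^{-1}}$.
\end{itemize}
For $G=1$ this is a commutative Frobenius algebra, and we then write $A$ for $H$.

Let $\ann_g\subset H_e$ be the annihilator of $H_g$. By (F1), even elements of $H_e$ are central in $H$, and
\begin{equation}\label{annfix}
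\ph_g(a)-a\in\ann_g\qquad(a\in H_e).
\end{equation}

\subsection{Remark}
The definition in \cite{K1} also allows a character of the group. As in \cite{T,MS,M}, we only treat the trivial character. For $\Sn$ over a field nothing is lost. The only other character is the sign, and it is removed by the super--twist of \cite{K1}, the invertible operation which relates the two parities occurring there.

\subsection{Discrete torsion}
Let $\alpha\in Z^2(G,k^*)$ be normalized. The twisted group ring $k^\alpha[G]$ has a basis $\hat g$ with $\hat g\hat h=\alpha(g,h)\widehat{gh}$, and $G$ acts on it by conjugation. The twist of $H$ by the discrete torsion $\alpha$ is the $G$--Frobenius algebra $H^\alpha=\bigoplus_gH_g\otimes k\hat g$, see \cite{K2}.

\subsection{Cobordisms}
The objects of the symmetric monoidal category $\Cob_G$ are closed oriented one--manifolds with a principal $G$--bundle and a marked point of the bundle over each component. The morphisms are isomorphism classes of oriented cobordisms with principal $G$--bundles. We use the following theorem of Turaev \cite{T}. For an arbitrary symmetric monoidal target, and hence in the presence of odd elements, see \cite[Theorem B]{Gr}.

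\subsection{Theorem}\label{turaev}
{\em $G$--Frobenius algebras $H$ correspond to symmetric monoidal functors $\F_H$ from $\Cob_G$ to $k$--modules. The circle with holonomy $g$ is sent to $H_g$. Discs, pairs of pants and cylinders give the unit and counit, the product and the action.}

\medskip
Suppose that a cobordism $\Sigma$ has a distinguished incoming circle with trivial holonomy. The bundle extends over a disc glued into this circle, and the marked point determines a homomorphism from the fundamental group of the filled surface to $G$. We call its image the {\em holonomy group} at the circle.

\subsection{Lemma}\label{simple}
{\em The holonomy group is generated by elements $g$ with the following property: $\F_H(\Sigma)$ vanishes whenever the argument at the distinguished circle lies in $\ann_g$.}

\Proof The fundamental group of a compact oriented surface is generated by simple loops. Let $g$ be the holonomy of such a loop, and take an annular neighborhood of the loop which contains the glued disc. Removing the disc leaves a pair of pants. With suitable markings on its other two circles, it represents the multiplication $H_e\otimes H_g\to H_g$, which vanishes on $\ann_g\otimes H_g$. The claim follows because $\Sigma$ is obtained by gluing this pair of pants to its complement. \qed

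\section{Wreath product Frobenius algebras}

\subsection{Notation}
Fix a $G$--Frobenius algebra $H$. Put $N=G^n$, $\Ga=\Ga_n=N\rtimes\Sn$ and $R=H_e^{\otimes n}$. The image of $\g\in\Ga$ in $\Sn$ is $\bar\g$. The group $\Ga$ acts on the $N$--graded algebra $H^{\otimes n}$. A superscript $(i)$ places an element of $G$ or $H$ in the $i$--th slot.

For $U\subset\Ga$ let $I_U\subset R$ be the ideal generated by all $\ph_\g(r)-r$ with $\g\in U$, $r\in R$, and put $R_U=R/I_U$. These depend only on the subgroup $\langle U\rangle$. For $\s\in\Sn$, multiplying the factors in each cycle identifies $R_\s$ with $H_e^{\otimes l(\s)}$. We denote the counit of this tensor power by $\eps_\s$.

Let $\tau=(12)$ and let $T$ be its conjugacy class in $\Ga$. We call the elements of $T$ {\em reflections}. Those lying over $(ij)$ are the $\nu^{-1}(ij)\nu$ with $\nu=g^{(i)}$, $g\in G$. The centralizer of $\tau$ is
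\begin{equation}\label{cent}
Z(\tau)=\langle\tau\rangle\times G\times\Ga_{n-2},
\end{equation}
where $g\in G$ stands for $g^{(1)}g^{(2)}$. It preserves $\eps_\tau$. So conjugation gives a counit $\eps_t$ on $R_t$ for every $t\in T$.

Every element of $\Ga$ is conjugate under $N$ to one in {\em normal form}
$$\g=\nu\s,\qquad \s\in\Sn,\qquad \nu=\prod_o g_o^{(\min o)},$$
where $o$ runs over the cycles of $\s$. For such $\g$ put $M_\g=\bigotimes_oH_{g_o}$. This is a module over $R_\s$, and hence over $R$. Filling the remaining slots with $1$ gives a map $a\mapsto\tilde a$ from $M_\g$ to the part of $H^{\otimes n}$ of degree $\nu$.

\subsection{Definition}
An {\em extension} of $H^{\otimes n}$ is a $\Ga$--Frobenius algebra $B$ whose part $\bigoplus_{\nu\in N}B_\nu$ is $H^{\otimes n}$, with its grading, product, counit and $\Ga$--action. Isomorphisms of extensions are required to be the identity on $H^{\otimes n}$.

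An extension is an {\em $n$--th symmetric power} of $H$ if, for every $\g$ in normal form, $B_\g$ is locally isomorphic to $M_\g$ as an $R$--module.

For $G=1$ over a field this says $B_\s\cong A^{\otimes l(\s)}$, as in \cite{K1}. We prescribe neither the metric nor the action on the sectors outside $N$. Note that $I_\g B_\g=0$ in every extension, by (\ref{annfix}) applied to $B$.

\subsection{Proposition}\label{standard}
{\em There is a symmetric power $E$ with $E_\tau=R_\tau$, in which $Z(\tau)$ fixes the generator $1\in E_\tau$ and the metric on $E_\tau$ is $(r,r')\mapsto\eps_\tau(rr')$.}

\Proof We use the cover functor of \cite{BS}, keeping track of a $G$--bundle. Let $\Ga$ act on $\Omega=G\times\bar n$ by $\nu\s(h,i)=(\nu_{\s(i)}h,\s(i))$. This commutes with the right action of $G$. A principal $\Ga$--bundle $Q\to\Sigma$ therefore gives an $n$--sheeted cover $\tilde\Sigma=Q\times_\Ga\bar n$ with a principal $G$--bundle $Q\times_\Ga\Omega$. A marked point $p$ of $Q$ gives a point $[p,(e,i)]$ over the $i$--th sheet. On each circle of the cover we mark the one with the least $i$. This construction respects gluing and disjoint unions, so it is a symmetric monoidal functor $\Cob_\Ga\to\Cob_G$. By \ref{turaev}, its composite with $\F_H$ is $\F_E$ for a $\Ga$--Frobenius algebra $E$.

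A cobordism with a bundle induced from $N$ is covered by $n$ copies of itself. The cylinder which defines $\ph_\g$ on a sector of degree in $N$ is covered by $n$ cylinders, permuted by $\bar\g$. Hence $E$ is an extension.

If $\g$ is in normal form, the circle with holonomy $\g$ is covered by circles with holonomies $g_o$. So $E_\g=M_\g$, and $a^{(\min o)}$ acts by multiplication on the factor $H_{g_o}$. So does $a^{(i)}$ for every $i\in o$, since $a^{(i)}-a^{(\min o)}\in I_\g$. Thus $E$ is a symmetric power.

Finally, a cylinder with holonomy $\tau$ is covered by $n-1$ cylinders with trivial holonomy. This gives the stated metric. It also shows that $Z(\tau)$ acts on $E_\tau$ by permuting the factors and applying automorphisms $\ph_g$ to them, so that it fixes $1$. \qed

\subsection{The form on a reflection sector}\label{form}
For $t\in T$ define the even element $\Delta_t\in R$ by $\eps(\Delta_tr)=\eps_t(r)$. Then $I_t\Delta_t=0$. Let $B$ be an extension in which $B_\tau$ is a line over $R_\tau$, so that each $B_t$ is a line over $R_t$. For $x,y\in B_t$ the functional $r\mapsto\eps(rxy)$ vanishes on $I_t$. Hence
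\begin{equation}\label{q}
xy=\Delta_t\,q(x,y)
\end{equation}
for a unique $q(x,y)\in R_t$. The form $q$ is $R$--bilinear and $\Ga$--equivariant. Since $\eta$ is perfect on $B_t$, the element $q(x,x)$ is a unit for any local generator $x$.

\subsection{Lemma}\label{generate}
{\em Let $B$ be as in \ref{form} and let $\g=\nu\s$ be in normal form. Let $\s=t_1\cdots t_m$ be a shortest factorization into transpositions, and choose local generators $x_i$ of $B_{t_i}$. Then
$$\iota:M_\g\to B_\g,\qquad a\mapsto\tilde a\,x_1\cdots x_m$$
is $R$--linear, and it is split injective over $k$. Consequently $B$ is a symmetric power if and only if $B_\g$ and $M_\g$ have the same rank for all such $\g$. In that case $\iota$ is bijective, and $B$ is generated by $H^{\otimes n}$ and the $B_t$, $t\in T$.}

\Proof The $t_i$ are the edges of a forest whose components are the cycles of $\s$. So $x_1\cdots x_m$ is killed by $\sum I_{t_i}=I_\s$, which gives $R$--linearity. Next,
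$$\eps(\Delta_{t_1}\cdots\Delta_{t_m}r)=\eps_\s(r)\qquad(r\in R).$$
Indeed the left side is $\eps_{t_1}(\Delta_{t_2}\cdots\Delta_{t_m}r)$. In $R_{t_1}=H_e^{\otimes(n-1)}$ the remaining $\Delta_{t_i}$ become the corresponding elements for the forest with $t_1$ contracted, so induction applies.

Let $u\in R_\s$ be the unit $\prod q(x_i,x_i)$. For $b\in\bigotimes_oH_{g_o^{-1}}$ we obtain from (\ref{q})
$$\eps(\iota(a)\,x_m\cdots x_1\tilde b)=\eps_\s(uab).$$
The right side is a perfect pairing of $a$ and $b$, so $\iota$ has a $k$--linear left inverse. Its cokernel is projective, and vanishes exactly when the ranks agree. The last assertion follows by conjugating with $N$. \qed

\section{Reflection data and reconstruction}

\subsection{Definition}
A {\em reflection datum} is a family of lines $L_t$ over $R_t$, $t\in T$, with a semilinear action $\ph_\g:L_t\to L_{\g t\g^{-1}}$ of $\Ga$ and equivariant isomorphisms $q:L_t\otimes_{R_t}L_t\to R_t$, subject to three conditions.
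\begin{itemize}
\item[(R1)] $\tau$ acts trivially on $L_\tau$.
\item[(R2)] If $n\ge4$, put $\tau'=(34)$ and $I=I_{\tau,\tau'}$. Then $\tau'$ acts on $L_\tau/IL_\tau$ by the same element of $R/I$ as $\tau$ does on $L_{\tau'}/IL_{\tau'}$.
\item[(R3)] For all $g\in G$, the element $g^{(1)}g^{(2)}$ acts trivially on $L_\tau/\ann_g^{(1)}L_\tau$. If $n\geq3$, then $g^{(3)}$ acts trivially on $L_\tau/\ann_g^{(3)}L_\tau$.
\end{itemize}
Isomorphisms of data are $R$--linear and respect the degrees, $\ph$ and $q$.

By equivariance the conditions hold for all choices of distinct indices. Since $T$ is a single conjugacy class, giving $(L,\ph,q)$ amounts to giving the one line $L_\tau$ with its form and its action of $Z(\tau)$. For $G=1$ condition (R3) is empty.

\subsection{Proposition}\label{necessary}
{\em If $B$ is a symmetric power, then $L(B)=(B_t)_{t\in T}$, with the form (\ref{q}), is a reflection datum.}

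\Proof Condition (R1) is (F2). For the others we work locally and choose a generator $x$ of $B_\tau$.

Let $x'$ generate $B_{\tau'}$, and write $\ph_{\tau'}(x)=sx$ and $\ph_\tau(x')=s'x'$. By (F1), $xx'=s'x'x=s'sxx'$. The annihilator of $xx'$ is $I$ by \ref{generate}, so $ss'\equiv1$ modulo $I$. Also $s^2\equiv1$, as $\tau'$ is an involution. This proves (R2).

Let $c\in H_g$ and $\g=g^{(1)}\tau$. By (F2), $\g^2=g^{(1)}g^{(2)}$ fixes both $c^{(1)}x\in B_\g$ and $c^{(1)}$. If it sends $x$ to $\lambda x$, then $(\lambda-1)c^{(1)}x=0$. By \ref{generate}, $\lambda-1$ annihilates $M_\g=H_g\otimes H_e^{\otimes(n-2)}$. Since $H_g$ and $H_e$ are finitely generated projective, the annihilator of this module in $R_\tau$ is $\ann_g\otimes H_e^{\otimes(n-2)}$. This is the first half of (R3).

Now let $g^{(3)}$ send $x$ to $\lambda x$. Applying (F1) twice gives $c^{(3)}x=\lambda xc^{(3)}=\lambda c^{(3)}x$. The same argument with $\g=g^{(3)}\tau$ gives the second half. \qed

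\medskip
We state the uniqueness result for subgroups of $\Ga$, as this is needed in \ref{factor}.

\subsection{Theorem (Reconstruction)}\label{reconstruct}
{\em Let $N\subset\Ga'\subset\Ga$ be a subgroup. Let $B$ and $B'$ be $\Ga'$--Frobenius algebras whose parts over $N$ are $H^{\otimes n}$, with its product, counit and $\Ga'$--action. Suppose that both are generated by $H^{\otimes n}$ and their reflection sectors. Then every equivariant family of $R$--linear isometric isomorphisms $f_t:B_t\to B'_t$, $t\in T\cap\Ga'$, extends uniquely to an isomorphism $B\to B'$ which is the identity on $H^{\otimes n}$.}

\Proof Identify $B_t$ with $B_t'$ by $f_t$. Let $F$ be the tensor algebra over $k$ of $H^{\otimes n}\oplus\bigoplus_tB_t$. There are graded equivariant surjections $\pi:F\to B$ and $\pi':F\to B'$. We claim that $\pi(w)=\pi'(w)$ in $H^{\otimes n}$ for every word $w$ in homogeneous letters whose degree lies in $N$.

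First let $w=xy$ with $x\in B_t$, $y\in B_{t'}$ and $\bar t=\bar t'=(ij)$. After conjugating with $N$ we may assume $t=(ij)$ and $t'=\nu^{-1}t\nu$, where $\nu=g^{(i)}$. Then $tt'=g^{(i)}(g^{-1})^{(j)}$. So $xy$ is determined by its pairings with the elements $rb^{(i)}c^{(j)}$, where $r\in R$, $b\in H_{g^{-1}}$ and $c\in H_g$. By (F1),
$$c^{(j)}x=\pm xc^{(i)}=c^{(i)}\ph_\nu^{-1}(x).$$
Therefore
$$\eps(rb^{(i)}c^{(j)}xy)=\eta\bigl(r(bc)^{(i)}\ph_\nu^{-1}(x),\,y\bigr).$$
As $bc\in H_e$, the right side involves only the module structure, the action and the metric of the reflection sectors. It is thus the same in $B$ and $B'$.

In general we use induction on the number of letters of $w$ taken from reflection sectors. If there are none, the claim is clear. Otherwise use (F1) to move all other letters to the left. The degrees of the remaining letters map to transpositions with product $e$. For $x\in B_t$ and $y\in B_{t'}$ the identities
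$$xy=\pm\ph_t(y)x=\pm y\,\ph_{t'}(x)$$
hold in both algebras, and they realize the two moves of Lemma \ref{hurwitz}. So we may assume that two neighboring letters lie over the same transposition. Their product is the same element of $H^{\otimes n}$ in both algebras, and substituting it completes the induction.

It follows that $\eps\pi=\eps\pi'$ on $F$. Since the metrics are perfect,
$$\ker\pi=\{w:\eps\pi(wF)=0\}=\ker\pi'.$$
This gives the isomorphism. It is unique because it is prescribed on generators. \qed

\section{Twisting by a reflection datum}

Fix a reflection datum $L$. We will construct a line $L_\g$ for every $\g\in\Ga$ and use these lines to twist the algebra $E$ of \ref{standard}.

\subsection{The hull of a subset}\label{hull}
For $U\subset\Ga$ let $W=W_U$ be the group of elements of $\Ga$ which preserve every orbit of $\langle U\rangle$ in $\Omega=G\times\bar n$. If $\g(e,i)=(g,j)$, then $\ph_\g(a^{(i)})=\ph_g(a)^{(j)}$. Since the $a^{(i)}$ generate $R$, this shows $I_W=I_U$.

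Let $D$ run over the orbits of $\langle U\rangle$ in $\bar n$. After conjugating $U$ by an element of $N$, we may assume that for each $D$ the points $(e,i)$, $i\in D$, lie in one orbit in $\Omega$. This orbit is $K_D\times D$, where $K_D\subset G$ is its stabilizer under the right action. The other orbits over $D$ are its right translates. Hence
\begin{equation}\label{W}
W=\prod_DK_D\wr\bS_D .
\end{equation}
In this case we say that $U$ is in {\em standard position}.

\subsection{Definition}
For $t\in T\cap W$ and $\nu\in N\cap W\cap Z(t)$, the element $\nu$ acts on $L_t/I_UL_t$ by an even scalar $\lambda_{\nu,t}\in R_U$. Let $O_U=R/J_U$ be the quotient of $R_U$ by all $\lambda_{\nu,t}-1$. Let $C_U$ be the tensor algebra over $O_U$ of $\bigoplus_{t\in T\cap W}L_t/J_UL_t$, modulo the relations
\begin{align}
xy&=q(x,y)&&(x,y\in L_t),\label{c1}\\
xy&=\pm\ph_t(y)x&&(x\in L_t,\ y\in L_{t'}),\label{c2}\\
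\ph_\nu(x)&=x&&(x\in L_t,\ \nu\in N\cap W).\label{c3}
\end{align}
It is graded by the image $\bar W$ of $W$ in $\Sn$, and we write $C_U(\s)$ for its components.

These objects depend only on $W$. If $\langle U\rangle\subset\langle U'\rangle$, then $J_U\subset J_{U'}$ and there is a natural homomorphism $C_U\to C_{U'}$. Each $\g\in\Ga$ induces isomorphisms $\ph_\g:C_U\to C_{\g U\g^{-1}}$, which commute with these homomorphisms.

\subsection{Proposition}\label{crossed}
{\em We have $C_U(e)=O_U$. Each $C_U(\s)$, $\s\in\bar W$, is a line over $O_U$, and its local generators are invertible in $C_U$. An element $w\in W$ acts on $C_U$ as conjugation by any local generator of $C_U(\bar w)$.}

\Proof We may assume that $U$ is in standard position and that the $L_t$ are free. Put $O=O_U$ and $P=\bar W=\prod\bS_D$. The reflections in $W$ over a given transposition are permuted transitively by $N\cap W$. By the definition of $J_U$, their stabilizers in $N\cap W$ act trivially on the corresponding lines over $O$. So (\ref{c3}) identifies these lines with one another, compatibly with $q$ and the action. Thus $C_U$ is presented by the module
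$$V=\bigoplus_{t\in T\cap P}L_t/J_UL_t$$
and the relations (\ref{c1}), (\ref{c2}). The group $P$ acts $O$--linearly on $V$.

For each $D$ with $|D|\geq2$ choose a transposition $t_D\in\bS_D$ and a generator $x_D$ of its line, and put $u_D=q(x_D,x_D)$. The centralizer of $t_D$ in $P$ is generated by $t_D$ and the transpositions disjoint from it, and it acts on $x_D$ through a character. By (R1), $t_D$ acts trivially. The transpositions in $\bS_{D'}$ disjoint from $t_D$ are conjugate within the centralizer. So, if there are any, they act by a common scalar $s_{DD'}$, and $s_{DD'}^2=1$. By (R2), $s_{DD'}=s_{D'D}$. The module $V$ is the sum of the modules induced from these characters. Hence the $u_D$ and $s_{DD'}$ determine $V$ together with its action and form.

For a cocycle $\alpha$ on $P$ with values in the even units of $O$, the submodule $\bigoplus_tO\hat t$ of $O^\alpha[P]$ has invariants of the same kind, with respect to conjugation and multiplication. They are multiplicative in $\alpha$. Let $p_D:P\to\{0,1\}$ be the parity of the component in $\bS_D$, and order the blocks $D$. We obtain the invariants of $V$ by taking for $\alpha(\s,\s')$ the product of the following cocycles:
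\begin{itemize}
\item[i)] $u_D^{\,p_D(\s)p_D(\s')}$, for $|D|\geq 2$;
\item[ii)] $s_{DD'}^{\,p_D(\s)p_{D'}(\s')}$, for $D<D'$ with $|D|,|D'|\geq2$;
\item[iii)] for $|D|\geq4$, the cocycle of Schur's double cover of $\bS_D$ \cite{S}, with the central element replaced by $s_{DD}$. We use the cover in which transpositions lift to involutions and lifts of disjoint transpositions anticommute.
\end{itemize}
The resulting isomorphism $V\cong\bigoplus_tO\hat t$ extends to a graded surjection $C_U\to O^\alpha[P]$.

Choose generators $x_t$ of the summands of $V$. They are invertible in $C_U$ by (\ref{c1}). By Lemma \ref{hurwitz}, (\ref{c2}), (\ref{c1}) and induction on the length, every monomial of degree $e$ in the $x_t$ is a scalar. So any two monomials of the same degree are proportional, and each $C_U(\s)$ is a cyclic $O$--module. As it surjects onto a free module of rank one, our surjection is an isomorphism.

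The last assertion holds for reflections by (\ref{c2}) and for $N\cap W$ by (\ref{c3}). These elements generate $W$. \qed

\medskip
The algebras $C_U$ are only defined modulo $J_U$. The next proposition shows that this suffices, and it is where (R3) is used.

\subsection{Proposition}\label{support}
{\em Let $\Sigma$ be a connected cobordism in $\Cob_\Ga$ with a distinguished incoming circle of trivial holonomy, and let $U$ be the holonomy group at this circle. Then $\F_E(\Sigma)$ vanishes whenever the argument at this circle lies in $J_U$.}

\Proof Let $J\subset R$ be the largest ideal with this vanishing property. Moving the marked point by an element of $N$ conjugates $U$, and transforms $J$ and $J_U$ in the same way. So we may assume that $U$ is in standard position. Lemma \ref{simple} and (\ref{annfix}), applied to $E$, give $I_U\subset J$.

By construction $\F_E(\Sigma)=\F_H(\tilde\Sigma)$. The distinguished circle has $n$ lifts, and the $i$--th one receives the $i$--th factor of $R$. For $i\in D$ the holonomy group at this lift is
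$$\{g\in G:(g,i)\in U(e,i)\}=K_D.$$
By Lemma \ref{simple}, now applied to $H$, the group $K_D$ has a generating set $Y_i$ such that $\ann_g^{(i)}\subset J$ for all $g\in Y_i$.

Let $t=(ij)\in W$. By (\ref{W}), the group $N\cap W\cap Z(t)$ is generated by the $g^{(i)}g^{(j)}$ with $g\in Y_i$ and the $g^{(l)}$ with $l\neq i,j$ and $g\in Y_l$. By (R3) all of these act trivially on $L_t/JL_t$. Hence $\lambda_{\nu,t}\equiv1$ modulo $J$ for all $\nu$ in this group. Every other reflection in $W$ is conjugate in $W$ to such a $t$, and gives the same scalars. So $J_U\subset J$. \qed

\subsection{Corollary}
{\em For $\g_1,\dots,\g_m,\g,\delta\in\Ga$ we have}
\begin{gather}
J_{\g_1,\dots,\g_m}\,E_{\g_1}\cdots E_{\g_m}=0,\label{sphere}\\
\Tr(l_{rc}\ph_\delta|_{E_\g})=0\qquad(r\in J_{\g,\delta},\ c\in E_{\g\delta\g^{-1}\delta^{-1}}).\label{torus}
\end{gather}

\Proof The map $r\otimes a_1\otimes\dots\otimes a_m\mapsto ra_1\cdots a_m$ is the value of $\F_E$ on a sphere with holes, with holonomy group $\langle\g_1,\dots,\g_m\rangle$. The trace in (\ref{torus}), as a function of $r\otimes c$, is its value on a torus with two holes, with holonomy group $\langle\g,\delta\rangle$. \qed

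\subsection{The twisted algebra}
For $\g\in\Ga$ put $L_\g=C_{\g}(\bar\g)$. If $t\in T$, then $W_t=\{e,t\}$, $O_t=R_t$ and $C_t=R_t\oplus L_t$, so the notation is consistent. If $\nu\in N$, then $L_\nu=R_\nu$. Define
$$E^L=\bigoplus_{\g\in\Ga}E_\g\otimes_RL_\g ,$$
with the diagonal action of $\Ga$ and the counit of $E^L_e=R$. For $a\otimes x$ of degree $\g$ and $b\otimes y$ of degree $\delta$, set
\begin{equation}\label{product}
(a\otimes x)(b\otimes y)=\pm ab\otimes z,
\end{equation}
where $z\in L_{\g\delta}$ is an element whose image in $C_{\g,\delta}$ is $xy$.

This is well defined. The map $L_{\g\delta}\to C_{\g,\delta}(\bar\g\bar\delta)$ sends local generators to invertible elements, and hence to generators, by \ref{crossed}. So $z$ exists and is unique modulo $J_{\g,\delta}L_{\g\delta}$. By (\ref{sphere}), $J_{\g,\delta}$ kills $ab$.

\subsection{Theorem}\label{exist}
{\em $E^L$ is a symmetric power of $H$, and $L(E^L)\cong L$.}

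\Proof The construction is natural under $\Ga$, so $\Ga$ acts by automorphisms of the product. The part over $N$ is $H^{\otimes n}$ with its given structures, and its unit is a unit for $E^L$.

The remaining axioms are local. Choose generators $x_\g$ of $L_\g$, with $x_\nu=1$ for $\nu\in N$. Since $J_\g E_\g=0$, the map $a\mapsto a\otimes x_\g$ identifies the $R$--modules $E_\g$ and $E^L_\g$. Choose even elements $\beta_{\g,\delta}\in R$ with $x_\g x_\delta=\beta_{\g,\delta}x_{\g\delta}$ in $C_{\g,\delta}$. The product (\ref{product}) then becomes $(a,b)\mapsto\beta_{\g,\delta}\,ab$.

Associativity of $C_{\g,\delta,\zeta}$ gives
$$\beta_{\g,\delta}\beta_{\g\delta,\zeta}\equiv\beta_{\delta,\zeta}\beta_{\g,\delta\zeta}\mod J_{\g,\delta,\zeta}.$$
By (\ref{sphere}) with $m=3$, the algebra $E^L$ is associative. Its metric is perfect because $\beta_{\g,\g^{-1}}$ is a unit modulo $J_\g$. By \ref{crossed} we have $x_\g x_\delta=\ph_\g(x_\delta)x_\g$ in $C_{\g,\delta}$ and $\ph_\g(x_\g)=x_\g$ in $C_\g$. So (F1) and (F2) follow from the same axioms for $E$.

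For (F3) let $\kappa=\g\delta\g^{-1}\delta^{-1}$ and $c\in E_\kappa$. Choose even $r,r'\in R$ with
$$x_\kappa\ph_\delta(x_\g)=r\,x_\g\ \text{ in }C_{\kappa,\delta\g\delta^{-1}},\qquad
x_\kappa x_\delta=r'\ph_\g(x_\delta)\ \text{ in }C_{\kappa,\delta}.$$
Under our identifications, the two operators in (F3) for $c\otimes x_\kappa$ are $l_{rc}\ph_\delta$ on $E_\g$ and $\ph_\g^{-1}l_{r'c}$ on $E_\delta$. Map both equations to $C_{\g,\delta}$, where $\g$ and $\delta$ act by conjugation. There $r$ and $r'$ both become
$$x_\kappa x_\delta x_\g x_\delta^{-1}x_\g^{-1}.$$
Hence $r-r'\in J_{\g,\delta}$. By (\ref{torus}) and (F3) for $E$,
$$\Tr(l_{rc}\ph_\delta|_{E_\g})=\Tr(l_{r'c}\ph_\delta|_{E_\g})=\Tr(\ph_\g^{-1}l_{r'c}|_{E_\delta}).$$

Thus $E^L$ is a symmetric power. By \ref{standard}, $E^L_\tau=R_\tau\otimes_RL_\tau=L_\tau$ equivariantly for $Z(\tau)$, and $(1\otimes x)(1\otimes y)=\Delta_\tau q(x,y)$. So its reflection datum is $L$. \qed

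\section{Second quantized $G$--Frobenius algebras}

\subsection{Theorem}\label{main}
{\em Let $H$ be any $G$--Frobenius algebra over any commutative ring, and let $n\geq2$. Then $B\mapsto L(B)$ is an equivalence from the groupoid of $n$--th symmetric powers of $H$ to the groupoid of reflection data. An inverse is $L\mapsto E^L$.}

\Proof The functor is defined by \ref{necessary}. An isomorphism of reflection data preserves the metrics, by (\ref{q}). So the functor is fully faithful by \ref{generate} and \ref{reconstruct}. It is essentially surjective by \ref{exist}. \qed

\subsection{Remark}
The proofs of \ref{generate}, \ref{necessary} and \ref{reconstruct} do not use (F3) for $B$. Hence the trace axiom for a symmetric power follows from the other conditions.

\subsection{Theorem (Uniqueness up to discrete torsion)}\label{local}
{\em Let $k$ be a field of characteristic $\neq2$, and let $H_e$ be local with residue field $k$. Then every $n$--th symmetric power of $H$ is isomorphic to $E^\alpha$ for some $\alpha\in Z^2(G\wr\Sn,k^*)$.

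More precisely, let $G_0$ be the normal subgroup generated by the $g$ with $H_g\neq0$, and put $\Xi=\mathrm{Hom}(G/G_0,\{\pm1\})$. The isomorphism classes are in bijection with
$$k^*/k^{*2}\times\Xi\times\Xi\times\{\pm1\},$$
where the last factor is omitted for $n=3$ and the last two for $n=2$. For $G=1$ the group $H^2(\Sn,k^*)$ acts simply transitively on them.}

\Proof The algebra $R_\tau$ is local with residue field $k$. Since $2$ is invertible, squaring is bijective on the even elements congruent to $1$ modulo the maximal ideal. So $L_\tau$ has a generator $x$ with $q(x,x)=u\in k^*$, and $x$ is unique up to $k^*$. As $q$ is equivariant, $Z(\tau)$ acts on $x$ through a character $\psi$ with values $\pm1$. The class of $u$ in $k^*/k^{*2}$ and $\psi$ are complete invariants of $(L,\ph,q)$, and all pairs occur if (R1)--(R3) are disregarded.

Condition (R1) says $\psi(\tau)=1$. By (\ref{cent}), $\psi$ is then given by the two characters $\psi_1(g)=\psi(g^{(1)}g^{(2)})$ and $\psi_2(g)=\psi(g^{(3)})$ of $G$ and the sign $s=\psi((34))$, as far as these are defined. Condition (R2) is automatic, since the two scalars are constants and $(13)(24)$ exchanges them. The ideal $\ann_g$ is proper exactly when $H_g\ne0$. So (R3) says $\psi_1,\psi_2\in\Xi$. Theorem \ref{main} now gives the bijection.

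Let $\alpha$ be a normalized cocycle pulled back from $(G/G_0)\wr\Sn$. Twisting by $\alpha$ changes neither the product nor the $\Ga$--action on $H^{\otimes n}$, whose non--zero sectors have degrees in $G_0^n$. So $E^\alpha$ is a symmetric power. Its invariants are $u=\hat\tau^2$ and $\psi(z)=\hat z\hat\tau\hat z^{-1}\hat\tau^{-1}$, which are multiplicative in $\alpha$. It therefore suffices to realize generators of the group of all $(u,\psi_1,\psi_2,s)$. Let $p(\g)\in\{0,1\}$ be the parity of $\bar\g$, and let $\theta\in\Xi$.
\begin{itemize}
\item[i)] The cocycle $u^{p(\g)p(\delta)}$ gives $(u,1,1,1)$.
\item[ii)] Put $\Theta(\nu\s)=\prod_i\theta(\nu_i)$. The cocycle $\Theta(\g)^{p(\delta)}$ gives $(1,1,\theta,1)$.
\item[iii)] Through $\theta$ the group $\Ga$ acts on ${\bf R}^n$ by signed permutations. Pull back the double cover $\mathrm{Pin}(n)\to O(n)$ in which unit vectors have square $1$. The reflection $\tau$ lifts to $v=(e_1-e_2)/\sqrt2$, and a lift of $z$ conjugates $v$ to $\det(z)z(v)$. The resulting cocycle, with values $\pm1$, gives $(1,\theta,\theta,-1)$.
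\end{itemize}
These generate the group, as $\theta=1$ is allowed.

For $G=1$ the invariants of $E^\alpha$ do not depend on $A$. For $A=k$ we have $E^\alpha=k^\alpha[\Sn]$, whose isomorphism class is the cohomology class of $\alpha$. So the action of $H^2(\Sn,k^*)$ is free as well as transitive. \qed

\medskip
The next result shows that neither locality nor the condition on the characteristic can be omitted.

\subsection{Theorem}\label{count}
{\em Let $k$ be an algebraically closed field and $A$ a commutative Frobenius algebra with $r$ local factors.
\begin{itemize}
\item[i)] If $\mathrm{char}\,k\ne2$, the number of isomorphism classes of $n$--th symmetric powers of $A$ is $1$ for $n\le3$ and $2^{\binom{r+1}{2}\binom{n+r-5}{r-1}}$ for $n\geq4$. They form one orbit under $H^2(\Sn,k^*)$ if and only if $n\leq3$ or $r=1$.
\item[ii)] If $\mathrm{char}\,k=2$ and $A$ is purely even, there is one class if $A$ is reduced and there are infinitely many otherwise. Here $H^2(\Sn,k^*)=0$.
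\end{itemize}}

\Proof i) The local factors of $R_\tau$ are indexed by the tuples $(i,i,i_3,\dots,i_n)$ with entries in $\bar r$. Over each factor $L_\tau$ has exactly two generators with $q(x,x)=1$. So a triple $(L,\ph,q)$ satisfying (R1) is the same as an $\bS_{n-2}$--equivariant double cover of this finite set. Such covers are classified by choosing, for each orbit, a character of the stabilizer with values $\pm1$.

The stabilizers are products of symmetric groups. Hence the invariants are the signs $s(i,j,{\bf m})$ by which $(34)$ acts over $(i,i,j,j,{\bf m})$, where ${\bf m}$ is a multiset of $n-4$ elements of $\bar r$, and these signs can be chosen freely. Conjugating by $(13)(24)$, we see that (R2) says $s(i,j,{\bf m})=s(j,i,{\bf m})$. There are $\binom{r+1}{2}$ unordered pairs and $\binom{n+r-5}{r-1}$ multisets, which gives the number. By \ref{local} the number for $r=1$ is the order of $H^2(\Sn,k^*)$, and the last claim follows.

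ii) If $A=k^r$, then $L_\tau$ has a unique generator with $q(x,x)=1$, which is therefore invariant. So there is one class. For $A=k$ this says $H^2(\Sn,k^*)=0$.

If $A$ is not reduced, there is a surjection $A\to k[z]/(z^2)$. For $c\in k$ choose a unit $u_c\in A$ mapping to $1+cz$. The line $L_\tau=R_\tau$, with its natural action and $q(1,1)=u_c^{(1)}$, is a reflection datum. If the data for $c$ and $c'$ are isomorphic, then $(u_c/u_{c'})^{(1)}$ is a square in $R_\tau$. Multiply all tensor factors and map to $k[z]/(z^2)$. We find that $1+(c-c')z$ is a square. All squares in this ring are constants, so $c=c'$. \qed

\subsection{Definition}
A {\em second quantization} of $H$ is a sequence $(B^n)_{n\geq1}$ of $n$--th symmetric powers, with $B^1=H$. We call it {\em factorizable} if for all $a,b\geq1$ the restriction of $B^{a+b}$ to $\Ga_a\times\Ga_b$ is isomorphic to $B^a\otimes B^b$, by an isomorphism which is the identity on $H^{\otimes(a+b)}$.

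\subsection{Theorem}\label{factor}
{\em Over any commutative ring, every symmetric square of $H$ extends to a factorizable second quantization, uniquely up to isomorphism. For a commutative Frobenius algebra $A$ over a field, these are classified by the even units of $A$ modulo squares. If the field is algebraically closed of characteristic $\neq2$, there is exactly one.}

\Proof Since $Z(\tau)\subset\Ga_2\times\Ga_{n-2}$, factorizability forces
\begin{equation}\label{stable}
B^n_\tau\cong B^2_\tau\otimes H_e^{\otimes(n-2)},
\end{equation}
with the product action and form. So $B^2$ determines $B^n$, by \ref{main}.

Conversely, the right side of (\ref{stable}) is a reflection datum. It inherits (R1) and the first half of (R3) from $B^2$. The second half holds by (\ref{annfix}), and both scalars in (R2) are $1$. Let $B^n$ be the corresponding symmetric power.

By \ref{generate}, both $B^a\otimes B^b$ and the restriction of $B^{a+b}$ are generated by $H^{\otimes(a+b)}$ and their reflection sectors. Every reflection of $\Ga_a\times\Ga_b$ is conjugate in this group to $(12)$ or to $(a+1\;\,a+2)$. In both algebras the sector of such a transposition is $B^2_\tau$ in the two slots concerned, tensored with $H_e$ in the others. This identification respects the metric and the action of the centralizer, so it extends to an equivariant family. Theorem \ref{reconstruct} now gives factorizability.

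For $G=1$ and $n=2$ over a field, a datum is a free $A$--module of rank one with a perfect form. It is classified by $q(x,x)$ modulo squares of even units. In the last case of the theorem every even unit is such a square. \qed

\medskip
It remains to ask how much has to be assumed about the twisted sectors.

\subsection{Proposition}\label{sharp}
{\em Let $k$ be a field of characteristic $0$, and consider only purely even algebras.
\begin{itemize}
\item[i)] An extension $B$ of $H^{\otimes n}$ is a symmetric power if and only if $B_\tau$ is a cyclic $R$--module.
\item[ii)] Let $k$ be algebraically closed. Every extension of $A^{\otimes n}$ is a symmetric power if and only if $A$ is semisimple.
\end{itemize}}

\Proof By (F3), in every extension
\begin{equation}\label{dim}
\Tr(l_c|_{B_\g})=\Tr(l_c\ph_\g|_R)=\Tr(l_c|_{E_\g})\qquad(c\in R).
\end{equation}
For $c=1$ this gives $\dim B_\g=\dim E_\g$. So if $B_\tau$ is cyclic, it is a line over $R_\tau$, and \ref{generate} proves i). If $A=k^r$, let $c$ run over the primitive idempotents in (\ref{dim}). This gives $B_\g\cong E_\g$ for all $\g$.

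Now suppose that $A$ has a local factor $A_1\neq k$. The unit of $A_1^{\otimes n}$ is an invariant central idempotent, which splits $E$ into a product. We will only change the factor belonging to it, so we may assume $A=A_1$. Let $\xi:R\to k$ be the residue map, with kernel $\mathfrak m\neq0$. Define $\omega\in R$ by $\eps(\omega r)=\xi(r)$. Then $\omega$ is invariant and $r\omega=\xi(r)\omega$. In particular $\omega\in\mathfrak m$.

Keep the spaces $E_\s$, the action, the counit and the product on $R$. For $r\in R$ and $b,b'$ in sectors of degree $\neq e$, define
$$r*b=b*r=\xi(r)b,\qquad b*b'=\eta(b,b')\omega .$$
This product is associative. In either bracketing, a product of three twisted elements is $0$, and a product of $b$, $b'$ and $r$ is $\xi(r)\eta(b,b')\omega$. The other cases hold because $\xi$ is multiplicative. The metric is unchanged, the action is by automorphisms, and (F1), (F2) are inherited from $E$.

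In (F3), if $c$ is twisted, both operators vanish. If $c\in\mathfrak m$, they are zero on twisted sectors and nilpotent on $R$. If $c=1$, they are the same as in $E$. So we have an extension. Its sector of degree $\tau$ is killed by $\mathfrak m$ and has dimension $(\dim A)^{n-1}>1$, so it is not cyclic. \qed

\subsection{Comparison with earlier constructions}
For $G=1$, the algebra of \cite{LS} and the normalized even algebra of \cite{K1} both have an invariant generator of degree $\tau$ with square $\Delta_\tau$. By \ref{main} they are isomorphic to $E$. The formula for a product of the $\Delta_t$ along a forest, used in \ref{generate}, appears in \cite{K1} for graded $A$. The sign $s$ in \ref{local} is the one by which the Schur multiplier is detected there.

For semisimple $A$ over ${\bf C}$, the extensions are classified by equivariant cohomology of degree two of the finite set $(\mathrm{Spec}\,A)^n$, with coefficients in ${\bf C}^*$ \cite{T,MS}. Theorem \ref{count} shows that, away from characteristic two, nilpotent elements do not change the number of symmetric powers. In characteristic two they are the only source of non--uniqueness.

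\renewcommand{\thesection}{A}
\setcounter{subsection}{0}
\section*{Appendix}

The following fact about Hurwitz moves is classical. We include the short proof.

\subsection{Lemma}\label{hurwitz}
{\em Let $t_1,\dots,t_m$, $m\geq1$, be transpositions with $t_1\cdots t_m=e$. By applying the moves
$$(t,t')\mapsto(tt't,\,t),\qquad(t,t')\mapsto(t',\,t'tt')$$
to neighboring terms, one can reach a sequence in which two neighbors are equal.}

\Proof Fix a letter $i$ moved by $t_1$. At each stage let $t_j=(ia)$ be the first term which moves $i$. Then $j<m$, since the product fixes $i$. If $t_{j+1}=t_j$, we are done. If $t_{j+1}$ fixes $i$, apply the second move to $(t_j,t_{j+1})$. If $t_{j+1}=(ib)$ with $b\neq a$, apply the first, which gives $((ab),(ia))$. In both cases the product is unchanged and $j$ increases by one. Since $j<m$ at every stage, we must reach two equal neighbors. \qed

\begin{thebibliography}{MS}

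\bibitem[BS]{BS} T.~Barmeier and C.~Schweigert, {\em A geometric construction for permutation equivariant categories from modular functors}, arXiv:1004.1825.

\bibitem[Gr]{Gr} P.~Gro{\ss}kopf, {\em 2D HQFTs and Frobenius $(\mathcal G,\mathcal V)$--categories}, arXiv:2501.10113.

\bibitem[K1]{K1} R.~M.~Kaufmann, {\em Second quantized Frobenius algebras}, Commun. Math. Phys. 248 (2004), 33--83; math/0206137.

\bibitem[K2]{K2} R.~M.~Kaufmann, {\em The algebra of discrete torsion}, J. Algebra 282 (2004), 232--259.

\bibitem[LS]{LS} M.~Lehn and C.~Sorger, {\em The cup product of Hilbert schemes for K3 surfaces}, Invent. Math. 152 (2003), 305--329.

\bibitem[M]{M} T.~Matsumura, {\em Orbifold cohomology of a wreath product orbifold}, math/0610269.

\bibitem[MS]{MS} G.~W.~Moore and G.~Segal, {\em D--branes and K--theory in 2D topological field theory}, hep-th/0609042.

\bibitem[R]{R} Y.~Ruan, {\em Discrete torsion and twisted orbifold cohomology}, J. Symplectic Geom. 2 (2003), 1--24.

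\bibitem[S]{S} I.~Schur, {\em \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. 139 (1911), 155--250.

\bibitem[T]{T} V.~Turaev, {\em Homotopy quantum field theory}, EMS Tracts in Mathematics 10, 2010; see also {\em Homotopy field theory in dimension 2 and group--algebras}, math/9910010.

\end{thebibliography}

\end{document}
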